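\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}

\title[Borel chromatic numbers of algebraic sets]{Borel chromatic numbers of algebraic sets:\\ A criterion and power savings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be $\R$ or $\Q_p$, and let $S\subset K^n\setminus\{0\}$ be algebraic or, more generally, globally subanalytic. We prove that the Cayley graph of $K^n$ with respect to $\pm S$ has finite Borel chromatic number if and only if $S$ is covered by finitely many slabs $|\ell(x)-1|\leq 1/2$, with $\ell$ linear. This answers a question of Bardestani and Mallahi-Karai. When there is no such cover, we show that a measurable set with no difference in $S\cap\{R^{-1}\leq|x|\leq R\}$ has density at most $R^{-c}$ for large $R$. We also show that the spectral method used in earlier work cannot in general give a bound better than $1/\log R$. Our proof combines curve selection and power decay of oscillatory integrals with an entropy argument. The criterion extends to all o-minimal structures on the real field.
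\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be $\R$ or $\Q_p$ and let $S\subset K^n\setminus\{0\}$. A set $A\subset K^n$ is \emph{independent} for $S$ if $(A-A)\cap S=\emptyset$. We consider the Borel chromatic number $\chi(S)$, which is the least number of independent Borel sets needed to cover $K^n$, and the independence ratio $\alpha(S)$, which is the supremum of the upper Banach densities of the measurable independent sets.

Call a set $\{x\in K^n\mid |\ell(x)-1|\leq 1/2\}$, with $\ell$ a linear form, a \emph{slab}. An \emph{arc} is a Laurent series $\gamma(t)=\sum_{k\geq -N}v_kt^k$, with $v_k\in K^n$, which converges for small $t\neq0$. It lies in $S$ if $\gamma(t)\in S$ for all small $t\ne0$. We call it \emph{central} if its asymptotic flat $v_0+\operatorname{span}\{v_k\mid k<0\}$ passes through the origin.

\begin{theorem}\label{thm:criterion}
Let $S\subset K^n\setminus\{0\}$ be globally subanalytic, for example algebraic or semialgebraic. The following are equivalent:
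\begin{enumerate}
\item[(a)] $\alpha(S)=0$;
\item[(b)] $\chi(S)$ is infinite;
\item[(c)] $S$ meets every Bohr neighborhood of $0$;
\item[(d)] $S$ is not covered by finitely many slabs;
\item[(e)] some central arc lies in $S$.
\end{enumerate}
\end{theorem}

Motivated by the Hadwiger--Nelson problem, Bardestani and Mallahi-Karai \cite{BM1} prove that for a nondegenerate quadratic form $q$ the quadric $q=1$ has infinite Borel chromatic number exactly when $q$ is isotropic. In \cite[Question 1.1]{BM2} they ask for which real or $p$-adic algebraic sets $S$ the number $\chi(S)$ is infinite. They prove that it is infinite for the images of polynomial maps $(f_1,\ldots,f_n)$ with $1,f_1,\ldots,f_n$ linearly independent. Theorem \ref{thm:criterion} answers their question in general, and the answer is decidable (Corollary \ref{cor:decide}). The equivalence of (b) and (c) is the analogue, for these sets and for Borel colorings, of the statement asked for by Katznelson \cite{Katz} in $\Z$. We do not consider nonmeasurable colorings.

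\subsection{}
Put $S_R=\{x\in S\mid R^{-1}\leq|x|\leq R\}$. A periodic coloring by small cubes gives $\chi(S_R)\ll R^{2n}$ for every $S$. Our second result shows that $\chi(S_R)$ is either bounded or of polynomial growth.

\begin{theorem}\label{thm:power}
If $S$ satisfies the conditions of Theorem \ref{thm:criterion}, there is $c>0$ such that, for all large $R$,
\[
\alpha(S_R)\leq R^{-c}\qquad\text{and}\qquad \chi(S_R)\geq R^{c}.
\]
\end{theorem}

Both theorems come from the following estimate for a single arc. Here $b=2$ if $K=\R$ and $b=p$ if $K=\Q_p$.

\begin{theorem}\label{thm:arc}
Let $\gamma\neq0$ be a central arc. There are $c>0$ and $j_0$ such that, for every finite set $\cJ$ of integers $j\geq j_0$,
\[
\alpha\big(\{\gamma(t)\mid b^{-j-1}<|t|\leq b^{-j}\text{ for some }j\in\cJ\}\big)\leq e^{-c\,\#\cJ}.
\]
\end{theorem}

For polynomial curves and $\cJ$ an interval, \cite[Theorem 1.2]{BM2} gives the bound $C/\#\cJ$, by means of the Hoffman bound of \cite{BDOV}. For the $p$-adic hyperbola that method cannot give more (Remark \ref{rem:hoffman}).

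\subsection{}
Here are some examples. An algebraic curve $S\subset K^2\setminus\{0\}$ has $\chi(S)$ finite exactly when each unbounded branch is asymptotic to a line which misses the origin. Thus $\chi$ is infinite for $y^2=x^3+1$, and for $x^3+y^3+cxy=1$ it is infinite if and only if $c=0$.

The limit directions of a slab at infinity lie in a hyperplane. Hence $\chi(S)$ is infinite whenever the limit directions of $S$ do not lie in finitely many hyperplanes. This applies to every hypersurface $f=0$, with $f(0)\neq0$, for which the leading form of $f$ is irreducible of degree at least $2$ and has a nonsingular zero in $K^n$.

\subsection{}
We describe the method and its antecedents. Section \ref{sec:arcs} finds a central arc in $S$. Asymptotic flats play a similar role in the work of Peterzil and Starchenko \cite{PS} on closures of definable sets in tori. At each scale, a central arc is a linear image of a small perturbation of a monomial curve. As in Bourgain \cite{Bour}, we look for one scale at which a given set must contain a difference on the arc. For sets of distances, exponential decay in the number of scales is due to Bukh \cite{Bukh}.

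Kuca, Orponen and Sahlsten \cite{KOS} for the parabola, and Bruce and Pramanik \cite{BP} for real curves of finite type through the origin, find such differences in sets of nearly full Hausdorff dimension. They locate a box in which the set carries a measure close to Lebesgue measure, and Section \ref{sec:count} is a version of their counting step. Their boxes are nested. Ours in general are not, since some sides grow while others shrink. This is dealt with in Section \ref{sec:entropy}, which is the main step towards the power saving. In Section \ref{sec:omin} we extend the criterion to o-minimal structures, where the power saving can fail.

\subsection{Notation and terminology}
For $K=\R$ put $\rho=1/2$, $I=[0,1)$ and $\psi(x)=e^{2\pi ix}$. For $K=\Q_p$ put $\rho=p$, $I=\Z_p$ and $\psi(x)=e^{2\pi i(x\bmod\Z_p)}$. Thus $|\rho|=1/b$. We use the maximum norm on $K^n$, and $|A|$ is the Haar measure of $A$, with $|I^n|=1$. Fourier transforms are taken with respect to $\psi$. We write $u\ll v$ for $|u|\leq Cv$ with $C$ a constant.

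The upper Banach density of $A$ is
\[
\limsup_{r\to\infty}\ \sup_x\ |A\cap B(x,r)|/|B(x,r)|.
\]
It is subadditive, so $\alpha(S)\geq1/\chi(S)$ when $\chi(S)$ is finite. A measurable set is a Borel set together with a null set, so it suffices to consider Borel sets in the definition of $\alpha$. A \emph{Bohr neighborhood} of $0$ is a set $\{x\mid |\psi(\xi_i\cdot x)-1|<\eps \text{ for } i=1,\ldots,m\}$, with $\xi_i\in K^n$ and $\eps>0$.

An \emph{interval of generation} $k\in\Z$ is a set $2^{-k}[m,m+1)$ with $m\in\Z$ if $K=\R$, and a coset of $p^k\Z_p$ if $K=\Q_p$. A cube of generation $k$ is a product of such intervals. For functions on $K^d$, the operator $E^i_k$ averages in the variable $x_i$ over the interval of generation $k$ containing $x_i$, the other variables being fixed. We put $E_k=E^1_k\cdots E^d_k$.

\begin{definition}
A subset of $K^n$ is \emph{globally subanalytic} if it is subanalytic as a subset of the compact manifold $\mathbb{P}^1(K)^n$.
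\end{definition}

These sets include the semialgebraic sets, and they are stable under Boolean operations, products and projections \cite{DvdD}. Apart from this we only need curve selection.

\begin{proposition}[\cite{Hir} for $\R$, \cite{DvdD} for $\Q_p$]\label{prop:selection}
Let $X\subset K^n$ be globally subanalytic and let $z$ lie in its closure. There is an analytic map $\omega$ from a neighborhood of $0$ in $K$ to $K^n$ with $\omega(0)=z$ and $\omega(t)\in X$ for $t\neq0$.
\end{proposition}

(Over $\R$ this is usually stated for $t>0$; replace $t$ by $t^2$.)

\section{Slabs and central arcs}\label{sec:arcs}

Given linear coordinates $x_1,\ldots,x_n$ on $K^n$ and $0\leq r\leq n$, put
\[
\Phi_r(x)=\Big(\frac{x_2}{x_1},\ldots,\frac{x_r}{x_{r-1}},\frac1{x_r},x_{r+1},\ldots,x_n\Big)
\qquad\text{for }x_1\cdots x_r\neq0.
\]
In particular $\Phi_0$ is the identity. We write $\Phi_r(S)$ for the image of the part of $S$ on which $\Phi_r$ is defined. Note that
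\begin{equation}\label{eq:limits}
\text{as $\Phi_r(x)\to0$, every linear form $\ell(x)$ tends to $0$ or to $\infty$.}
\end{equation}
Indeed, if $\ell$ involves one of $x_1,\ldots,x_r$, then the first of these which it involves dominates. Otherwise $\ell(x)$ tends to $0$.

\begin{lemma}\label{lem:flag}
An arbitrary set $S\subset K^n$ is not covered by finitely many slabs if and only if $0$ lies in the closure of $\Phi_r(S)$ for some $r$ and some linear coordinates.
\end{lemma}

\begin{proof}
By \eqref{eq:limits}, a sequence on which $\Phi_r$ tends to $0$ eventually leaves every slab. This proves one direction.

Conversely, suppose that there is no finite cover. Then there is an ultrafilter $\cU$ on $S$ which contains the complement of every slab. Every function $S\to K$ has a limit along $\cU$ in the compact space $K\cup\{\infty\}$. The limit of a linear form $\ell$ is $0$ or $\infty$, since a limit $c\in K^\times$ would put the slab defined by $\ell/c$ in $\cU$. Let $W_0$ be the space of forms with limit $0$, let $W$ be a complement of it, and put $r=\dim W$. Each nonzero form in $W$ tends to $\infty$.

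We claim that $W$ has a basis $x_1,\ldots,x_r$ with $x_{i+1}/x_i\to0$ for $i<r$. If $W\neq0$, take any basis. One of its members, say $x_1$, has the largest absolute value on a set in $\cU$. Then $\ell\mapsto\lim_{\cU}\ell/x_1$ is a nonzero linear map $W\to K$, and the claim follows by induction applied to its kernel.

Let $x_{r+1},\ldots,x_n$ be a basis of $W_0$. In these coordinates $\Phi_r$ is defined on a set in $\cU$ and tends to $0$ along $\cU$.
\end{proof}

For an arc $\gamma=\sum v_kt^k$, the series $\ell\circ\gamma$ has no pole exactly when $\ell(v_k)=0$ for all $k<0$, and its value at $0$ is then $\ell(v_0)$. So $\gamma$ is central if and only if no linear form has a finite nonzero limit along $\gamma$.

\begin{proposition}\label{prop:arc}
If $S\subset K^n$ is globally subanalytic and is not covered by finitely many slabs, then some central arc lies in $S$.
\end{proposition}

\begin{proof}
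Take coordinates and $r$ as in Lemma \ref{lem:flag}. The set $\Phi_r(S)$ is globally subanalytic. Let $\omega$ be given by Proposition \ref{prop:selection} for this set and $z=0$, and put $\gamma=\Phi_r^{-1}\circ\omega$. Its coordinates are $1/(\omega_i\omega_{i+1}\cdots\omega_r)$ for $i\leq r$ and $\omega_i$ for $i>r$. Thus $\gamma$ is an arc in $S$, and it is central by \eqref{eq:limits}.
\end{proof}

\begin{lemma}\label{lem:normal}
In suitable linear coordinates, a central arc $\gamma\ne0$ has the form
\begin{equation}\label{eq:normal}
\gamma(t)=\big(t^{a_1}c_1(t),\ldots,t^{a_d}c_d(t),0,\ldots,0\big),
\end{equation}
where $d\geq1$, the $a_1<\cdots<a_d$ are nonzero integers, and the $c_i$ are analytic near $0$ with $0<|c_i(0)|\leq1/4$.
\end{lemma}

\begin{proof}
By Gaussian elimination, the space of Laurent series $\ell\circ\gamma$ has a basis $\ell_1\circ\gamma,\ldots,\ell_d\circ\gamma$ whose members have distinct orders. No order is $0$, because $\gamma$ is central. Rescale the $\ell_i$, and complete them by a basis of the forms which vanish on $\gamma$.
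\end{proof}

\section{Fourier decay and counting at one scale}\label{sec:count}

In this section and the next we fix $\gamma$ as in \eqref{eq:normal}, regard it as an arc in $K^d$, and put $Q=I^d$. Constants may depend on $\gamma$. Define
\[
\gamma_\tau(s)=\big(s^{a_i}c_i(\tau s)\big)_{i=1}^d,\qquad D_\tau=\operatorname{diag}(\tau^{a_1},\ldots,\tau^{a_d}).
\]
Then $\gamma_\tau(s)$ is analytic near $(\tau,s)=(0,1)$, and $\gamma(\tau s)=D_\tau\gamma_\tau(s)$ for $\tau\neq0$. Let $U$ be $[1-2^{-m},1]$ if $K=\R$ and $1+p^m\Z_p$ if $K=\Q_p$. We take $m\geq2$ large and $\tau_0>0$ small, so that in particular $|\gamma_\tau(s)|\leq1/2$ for $s\in U$ and $|\tau|\leq\tau_0$. Let $\mu_\tau$ be the image under $\gamma_\tau$ of the uniform probability measure on $U$.

The following estimate is of van der Corput type, compare \cite[Chapter VIII]{Stein} and \cite{Cvdc}. We include a proof because we need uniformity in $\tau$.

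\begin{lemma}\label{lem:decay}
For suitable $m$ and $\tau_0$, and with $\sigma=1/(6d^2)$, one has
\[
\widehat{\mu}_\tau(\xi)\ll(1+|\xi|)^{-\sigma}
\]
uniformly in $\xi\in K^d$ and $|\tau|\leq\tau_0$.
\end{lemma}

\begin{proof}
The determinant of $\gamma_\tau'(s_1),\ldots,\gamma_\tau'(s_d)$ is analytic near $(0,1,\ldots,1)$ and alternating in the $s_i$. It is therefore $\prod_{i<k}(s_k-s_i)$ times an analytic function. The value of this function at $(0,1,\ldots,1)$ is a nonzero multiple of the Wronskian of $\gamma_0'$ at $1$, which is
\[
\prod_i a_ic_i(0)\prod_{i<k}(a_k-a_i)\neq0.
\]
Choose $m$ and $\tau_0$ so that the function stays bounded away from $0$.

We may assume that $\lambda=|\xi|$ is large. Put $F=\xi\cdot\gamma_\tau$. Cramer's rule gives
\[
\lambda\prod_{i<k}|s_k-s_i|\ll\max_i|F'(s_i)|\qquad(s_1,\ldots,s_d\in U).
\]
If the $s_i$ have mutual distances at least $\lambda^{-\sigma}$, the left side is at least $\lambda^{11/12}$. Hence $Z=\{s\in U\mid|F'(s)|\leq\lambda^{5/6}\}$ contains no such $d$ points, and $|Z|\ll\lambda^{-\sigma}$.

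Cut $U$ into intervals of a common measure $r$ comparable to $\lambda^{-2/3}$. Those contained in $Z$ have total measure at most $|Z|$. Any other one contains a point $s_0\notin Z$, and on it $F(s)=F(s_0)+F'(s_0)(s-s_0)+O(\lambda r^2)$. Since $\psi$ is Lipschitz, the mean of $\psi(F)$ over this interval is
\[
\ll\lambda r^2+(r|F'(s_0)|)^{-1}\ll\lambda^{-1/6}.\qedhere
\]
\end{proof}

\begin{definition}
Let $0<\eps<1$. A bounded Borel function $g\geq0$ on $K^d$, vanishing outside $Q$, is \emph{$\eps$-regular} if
\[
\int g\geq1-\eps\qquad\text{and}\qquad E_hg\leq e^{\eps h}\quad\text{for all integers }h\geq0.
\]
\end{definition}

The set where such a function is positive may have arbitrarily small measure. It nevertheless contains the differences we are looking for.

\begin{proposition}\label{prop:count}
There is $\eps>0$ such that, for every $\eps$-regular $g$ and every $|\tau|\leq\tau_0$, there are $x\in K^d$ and $s\in U$ with $g(x)g(x+\gamma_\tau(s))>0$.
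\end{proposition}

\begin{proof}
Put $\theta=\sigma/2$, and write $\|u\|_{\pm\theta}^2=\int|\widehat u(\xi)|^2(1+|\xi|)^{\pm2\theta}\,d\xi$. By Plancherel's theorem and Lemma \ref{lem:decay}, the bilinear form
\[
\Lambda(u,v)=\iint u(x)v(x+y)\,d\mu_\tau(y)\,dx
\]
on $L^2(K^d)$ satisfies $\Lambda(u,v)\ll\|u\|_{-\theta}\|v\|_{-\theta}$. Since $\mu_\tau$ is supported in $|y|\leq1/2$, we have $\Lambda(1_Q,1_Q)\geq2^{-d}$. Put $w=g-1_Q$. To get $\Lambda(g,g)>0$, it is thus enough to show that $\|w\|_{-\theta}$ tends to $0$ with $\eps$, uniformly in $g$.

For $\varphi\in L^2(K^d)$ we have
\[
|\varphi(x)-E_h\varphi(x)|\leq b^{dh}\int_{|y|\leq b^{-h}}|\varphi(x+y)-\varphi(x)|\,dy.
\]
Since $\psi(\xi\cdot y)-1\ll(|\xi||y|)^\theta$, Minkowski's inequality and Plancherel's theorem give $\|\varphi-E_h\varphi\|_{L^2}\ll b^{-\theta h}\|\varphi\|_\theta$. By duality,
\begin{equation}\label{eq:dual}
\|u\|_{-\theta}\ll b^{-\theta h}\|u\|_{L^2}\qquad\text{whenever }E_hu=0.
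\end{equation}

Put $w_h=E_hw$ for $h\geq0$. Regularity with $h=0$ gives $\int g\leq1$, and therefore
\[
\|w_h\|_{L^2}^2=\int(E_hg)^2-2\int g+1\leq e^{\eps h}-1+2\eps.
\]
We have $w=w_0+\sum_{h\geq1}(w_h-w_{h-1})$ in $L^2$. The term with index $h\geq1$ is annihilated by $E_{h-1}$ and has $L^2$ norm at most $\|w_h\|_{L^2}$. Hence, by \eqref{eq:dual},
\[
\|w\|_{-\theta}\ll\sum_{h\geq0}b^{-\theta h}\big(e^{\eps h}-1+2\eps\big)^{1/2}.
\]
By dominated convergence this tends to $0$ with $\eps$.
\end{proof}

\section{Entropy and the choice of a scale}\label{sec:entropy}

We show that, among any $C\log(1/\delta)$ scales, there is one at which a set of density $\delta$ carries a regular function. The first step treats one variable at a time, all the others being fixed. It telescopes entropy along a filtration, as in the method of local entropy averages \cite{HS}.

Let $\Omega\subset K^d$ be a cube of generation $k_0$, let $A\subset\Omega$ be a Borel set with $|A|=\delta|\Omega|>0$, and let $\eta>0$. For $1\leq i\leq d$ and $k\geq k_0$ put
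\[
B^i_k=\{x\in A\mid E^i_{k+h}1_A(x)>e^{2\eta h}E^i_k1_A(x)\text{ for some }h\geq1\}.
\]

\begin{lemma}\label{lem:entropy}
There is a constant $C_\eta$, depending only on $\eta$, such that for each $i$
\[
\sum_{k\geq k_0}|B^i_k|\leq C_\eta|A|\log(1/\delta).
\]
\end{lemma}

\begin{proof}
Put $u_k=E^i_k1_A$ and $H_k=\int_\Omega u_k\log u_k$. Then $H_k\leq0$, and $H_{k_0}\geq|A|\log\delta$ by Jensen's inequality. Since $u_{k+1}\leq bu_k$, we can write $u_{k+1}=r_ku_k$, with $r_k=1$ where $u_k=0$. From $E^i_ku_{k+1}=u_k$ we get
\[
H_{k+1}-H_k=\int_\Omega u_k\,(r_k\log r_k-r_k+1).
\]
The function $r\log r-r+1$ is positive for $r\neq1$, and is asymptotic to $r\log r$ as $r\to\infty$. So there is $C=C(\eta)$ with
\[
r(\log r-\eta)_+\leq C(r\log r-r+1)\qquad(r\geq0).
\]
Put $z_k=(\log r_k-\eta)_+$. This function is fixed by $E^i_{k+1}$, whence
\[
\int_Az_k=\int_\Omega u_{k+1}z_k=\int_\Omega u_kr_kz_k\leq C(H_{k+1}-H_k).
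\]
Summing over $k$, we obtain
\begin{equation}\label{eq:sumz}
\int_A\sum_{k\geq k_0}z_k\leq C|A|\log(1/\delta).
\end{equation}

For almost every $x\in A$, all $u_k(x)$ are positive. Fix such an $x$. If $x\in B^i_k$, then
\[
z_k(x)+\cdots+z_{k+h-1}(x)>\eta h
\]
for some $h\geq1$. Select the block $\{k,\ldots,k+h-1\}$ for the least $k$ with $x\in B^i_k$, then the block for the least such $k$ not yet covered, and so on. These blocks are disjoint and cover all $k$ with $x\in B^i_k$. The number of such $k$ is thus at most $\eta^{-1}\sum_kz_k(x)$. Now integrate over $A$ and use \eqref{eq:sumz}.
\end{proof}

The second step combines the $d$ variables by multiplying truncated conditional densities. It uses that the $a_i$ are nonzero, but their signs play no role.

\begin{proposition}\label{prop:scale}
For every $0<\eps<1$ there is $C>0$ with the following property. Let $\Omega$, $k_0$, $A$ and $\delta$ be as above. Let $\cJ$ be a nonempty finite set of integers with $\#\cJ\geq C\log(1/\delta)$, such that $a_ij\geq k_0$ for all $i$ and all $j\in\cJ$. Then there are $j\in\cJ$, $z\in K^d$ and an $\eps$-regular function $g$ such that
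\[
z+D_{\rho^j}x\in A\qquad\text{whenever }g(x)>0.
\]
\end{proposition}

\begin{proof}
Take $\eta=\eps/(2d)$ and $C=dC_\eta/\eps$. Each map $j\mapsto a_ij$ is injective, so Lemma \ref{lem:entropy} gives
\[
\sum_{j\in\cJ}\sum_{i=1}^d|B^i_{a_ij}|\leq dC_\eta|A|\log(1/\delta)\leq\eps|A|\,\#\cJ.
\]
Choose $j\in\cJ$ for which the inner sum is at most $\eps|A|$. The cube $\Omega$ is partitioned into boxes whose $i$-th side is an interval of generation $a_ij$. One of these boxes, $P$, satisfies
\[
|A\cap P|>0,\qquad\sum_i|B^i_{a_ij}\cap P|\leq\eps|A\cap P|.
\]
Write $P=T(Q)$ with $T(x)=z+D_{\rho^j}x$. For $h\geq0$, the map $T$ takes intervals of generation $h$ in the $i$-th variable to intervals of generation $a_ij+h$.

Let $f$ be the indicator function of $T^{-1}(A\cap P)$, normalized to have integral $1$. Let $f_i$ be obtained from $f$ by setting it equal to zero on $T^{-1}(B^i_{a_ij})$. Then
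\begin{equation}\label{eq:fi}
\sum_i\int(f-f_i)\leq\eps,\qquad E^i_hf_i\leq e^{2\eta h}E^i_0f\quad(h\geq0).
\end{equation}
To see the second inequality, consider one of the intervals over which $E^i_h$ averages. If $f_i$ vanishes on it, there is nothing to prove. Otherwise it contains a point which $T$ maps into $A\setminus B^i_{a_ij}$. At that point $E^i_hf\leq e^{2\eta h}E^i_0f$, and both sides are constant on the interval.

Define functions on $Q$, depending only on $x_1,\ldots,x_i$, by
\[
m_i=E^{i+1}_0\cdots E^d_0f,\qquad m_i'=E^{i+1}_0\cdots E^d_0f_i,\qquad q_i=m_i'/m_{i-1},
\]
with $q_i=0$ where $m_{i-1}=0$. Thus $m_0=1$, $m_d=f$ and $m_i'\leq m_i$. Put $g=q_1\cdots q_d$ on $Q$, and $g=0$ elsewhere.

Averaging the second inequality of \eqref{eq:fi} over $x_{i+1},\ldots,x_d$ gives $E^i_hm_i'\leq e^{2\eta h}m_{i-1}$. As $m_{i-1}$ does not depend on $x_i$, it follows that $E^i_hq_i\leq e^{2\eta h}$. Applying $E^d_h,E^{d-1}_h,\ldots,E^1_h$ to $g$ in this order, we find
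\[
E_hg\leq e^{2d\eta h}=e^{\eps h}.
\]

Let $Q_+$ be the set where all the $m_i$ are positive. Then $g$ vanishes outside $Q_+$, and $f$ vanishes almost everywhere outside $Q_+$. On $Q_+$ we have $g=f\prod_{i=1}^dm_i'/m_i$. In particular $g\leq f$ everywhere, so $g$ is bounded and $g(x)>0$ implies $T(x)\in A$. Finally,
\[
\int g\geq\int_{Q_+}f\Big(1-\sum_i\frac{m_i-m_i'}{m_i}\Big)=1-\sum_i\int_Q(m_i-m_i')\geq1-\eps,
\]
by \eqref{eq:fi}. Hence $g$ is $\eps$-regular.
\end{proof}

\section{Independent sets and colorings}

\begin{proof}[Proof of Theorem \ref{thm:arc}]
Use the coordinates of Lemma \ref{lem:normal}. Let $\eps$ be given by Proposition \ref{prop:count}, and then $C$ by Proposition \ref{prop:scale}. Choose $j_0$ so that $b^{-j_0}\leq\tau_0$ and $\gamma(t)$ is defined and nonzero for $0<|t|\leq b^{-j_0}$. We may assume that $\cJ$ is nonempty. Choose $k_0\leq\min_{i,\,j\in\cJ}a_ij$.

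Let $A\subset K^d$ be an independent Borel set contained in a cube $\Omega$ of generation $k_0$, and suppose that $|A|\geq e^{-\#\cJ/C}|\Omega|$. Proposition \ref{prop:scale} provides $j$, $z$ and $g$. Proposition \ref{prop:count}, with $\tau=\rho^j$, then provides two points of $A$ with difference
\[
D_{\rho^j}\gamma_{\rho^j}(s)=\gamma(\rho^js),\qquad s\in U.
\]
Since $b^{-j-1}<|\rho^js|\leq b^{-j}$, this contradicts independence.

If now $A\subset K^n$ is an independent Borel set, we apply this to its slices parallel to $K^d\times\{0\}$. By Fubini's theorem, $A$ has density at most $e^{-\#\cJ/C}$ in every cube of generation $k_0$ in $K^n$. These cubes tile $K^n$ and have bounded diameter, so the upper Banach density of $A$ satisfies the same bound.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:criterion} and \ref{thm:power}]
The implication (a)$\Rightarrow$(b) follows from $\alpha(S)\geq1/\chi(S)$.

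For (b)$\Rightarrow$(c), suppose that $S$ misses the Bohr neighborhood given by $\xi_1,\ldots,\xi_m$ and $\eps$. Cut the unit circle into finitely many Borel pieces of diameter less than $\eps$. Color $x$ by the list of the pieces which contain $\psi(\xi_1\cdot x),\ldots,\psi(\xi_m\cdot x)$. The color classes are independent, so $\chi(S)$ is finite.

For (c)$\Rightarrow$(d), note that $|\psi(\ell(x)/b)-1|\geq1/b$ on the slab defined by $\ell$. Indeed, there $\ell(x)/2\in[1/4,3/4]$ if $K=\R$, and $\psi(\ell(x)/p)=e^{2\pi i/p}$ if $K=\Q_p$. A finite union of slabs therefore misses a Bohr neighborhood of $0$.

The implication (d)$\Rightarrow$(e) is Proposition \ref{prop:arc}.

Suppose finally that a central arc $\gamma$ lies in $S$. It is nonzero because $0\notin S$. By \eqref{eq:normal}, $|\gamma(t)|$ is comparable to $|t|^{a_1}$ for small $t$. Increase $j_0$ so that $\gamma(t)\in S$ for $0<|t|\leq b^{-j_0}$. For a suitable $c'>0$ and all large $R$, the set of Theorem \ref{thm:arc} with $\cJ=\{j\mid j_0\leq j\leq c'\log R\}$ is then contained in $S_R$. Hence $\alpha(S_R)\leq R^{-c}$ and $\chi(S_R)\geq R^c$ for some $c>0$ and all large $R$. This proves Theorem \ref{thm:power}. It also proves (a), since $\alpha(S)\leq\alpha(S_R)$.
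\end{proof}

\begin{cor}\label{cor:decide}
In a semialgebraic family of subsets of $K^n\setminus\{0\}$, the parameters for which the Borel chromatic number is finite form a semialgebraic set. For semialgebraic $S$ defined over $\Q$, an algorithm decides whether $\chi(S)$ is finite.
\end{cor}

\begin{proof}
The condition of Lemma \ref{lem:flag} says that, for some $r\leq n$ and some $M\in\mathrm{GL}_n(K)$, the closure of $\Phi_r(MS)$ contains $0$. This is a first order condition. Apply quantifier elimination and decidability, which are due to Tarski \cite{Tar} for $\R$, and to Macintyre \cite{Mac} and Ax--Kochen \cite{AK}, respectively, for $\Q_p$.
\end{proof}

\begin{remark}\label{rem:hoffman}
The Hoffman bound used in \cite{BM1,BM2} estimates the density of an independent set by $\kappa/(1+\kappa)$, where $\kappa=-\inf\operatorname{Re}\widehat\mu$ for a probability measure $\mu$ on $S_R$. No choice of $\mu$ yields Theorem \ref{thm:power} for the hyperbola $S=\{xy=1\}$ in $\Q_p^2$. To see this, let $R=p^J$ and put
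\[
\phi_j(x,y)=\frac{p\,1_{|x|\leq p^{j-1}}-1_{|x|\leq p^j}}{p-1}\cdot1_{|y|\leq p^{-j}},
\qquad\phi=\frac1{2J+1}\sum_{|j|\leq J}\phi_j.
\]
Then $\widehat\phi\geq0$ and $\int\widehat\phi=\phi(0)=1$. On $S$, the function $\phi_j$ equals $-1/(p-1)$ where $|x|=p^j$, and it vanishes elsewhere. Hence
\[
-\kappa\leq\int\widehat\phi\,\operatorname{Re}\widehat\mu=\int\phi\,d\mu=-\frac1{(p-1)(2J+1)}.
\]
\end{remark}

\subsection{}
We do not know the analogue of Theorem \ref{thm:criterion} for progressions $x,x+s,\ldots,x+ks$ with $s\in S$ and $k\geq2$. Linear forms are no longer the only obstruction, as the identity $q(x)-2q(x+s)+q(x+2s)=2q(s)$ for quadratic forms $q$ shows; compare \cite{Bour}. Suppose that a semialgebraic set $S$ is not covered by finitely many sets $|P(x)-1|\leq1/2$, with $P$ a polynomial of degree at most $k$ and $P(0)=0$. Must every measurable set of positive upper Banach density contain such a progression?

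\section{O-minimal structures}\label{sec:omin}

Some tameness assumption on $S$ is natural, in view of the analytic curve constructed in \cite[Theorem 1.12]{BM2}. Over $\R$, o-minimality is enough for the qualitative statement. The proof uses logarithmic averages and the Hoffman bound, as in \cite{BM2}, after a change of parameter. We use curve selection, monotonicity and uniform finiteness in o-minimal structures, for which see \cite{vdD}.

\begin{theorem}\label{thm:omin}
Conditions {\rm(a)--(d)} of Theorem \ref{thm:criterion} are equivalent for every $S\subset\R^n\setminus\{0\}$ which is definable in an o-minimal expansion of the real field.
\end{theorem}

\begin{proof}
The proofs of (a)$\Rightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(d) apply to any set, so assume (d). By Lemma \ref{lem:flag}, curve selection and \eqref{eq:limits}, there is a definable map $\gamma:[t_0,\infty)\to S$ along which every linear form tends to $0$ or $\infty$. We increase $t_0$ whenever needed, and in particular assume that $\gamma$ is $C^2$.

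A definable function is eventually zero or eventually nonzero, and it has a limit in $\R\cup\{\infty\}$. Hence the induction in the proof of Lemma \ref{lem:flag}, applied to a complement of the forms which eventually vanish on $\gamma$, gives coordinates in which
\[
\gamma=(\gamma_1,\ldots,\gamma_d,0,\ldots,0),
\]
with $\gamma_i$ nowhere zero and $\gamma_{i+1}/\gamma_i\to0$. Consider those functions among the $|\gamma_i|^{\pm1}$ and the $|\gamma_i/\gamma_k|$ which tend to $\infty$. Their logarithmic derivatives are definable and eventually positive, so one of them is eventually the smallest. Take the corresponding function as the new parameter $t$, and put $u=\log t$ and $u_0=\log t_0$. Then
\begin{equation}\label{eq:slopes}
\Big|\frac{d}{du}\log|\gamma_i|\Big|\geq1,\qquad\Big|\frac{d}{du}\log|\gamma_i/\gamma_k|\Big|\geq1\quad(i\neq k).
\end{equation}

For $\xi\in\R^n$ put $F(u)=\xi\cdot\gamma(e^u)$. We claim that
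\begin{equation}\label{eq:cos}
\int_{u_0}^{u_0+L}\cos(2\pi F(u))\,du\geq-C,
\end{equation}
with $C$ independent of $\xi$ and $L$. Both $F$ and $dF/du$ are definable functions of $(\xi,t)$. So the range of integration splits into a bounded number of intervals, on each of which $F'$ is monotone and one of the following holds:
\[
|F|\leq1/4;\qquad|F'|\geq1;\qquad|F|>1/4\text{ and }|F'|<1.
\]
In the first case the integrand is nonnegative. In the second case the integral is $O(1)$, by integration by parts.

It remains to bound the length of an interval of the third kind. Remove from it the points where two nonzero terms $|\xi_i\gamma_i|$ and $|\xi_k\gamma_k|$ are within a factor $2d$ of each other. By \eqref{eq:slopes}, this removes fewer than $d^2$ intervals, each of length at most $2\log(2d)$. On each remaining interval one term dominates, so that $\frac12|\xi_i\gamma_i|\leq|F|\leq\frac32|\xi_i\gamma_i|$ for a fixed $i$. If this interval has length $l$, then $\sup|F|/\inf|F|$ on it is at least $e^l/3$ by \eqref{eq:slopes}. The same ratio is at most $1+4l$, since $|F|>1/4$ and $|F'|<1$. Hence $l\leq4$, and \eqref{eq:cos} follows.

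Let $\mu$ be the image of the uniform probability measure on $[u_0,u_0+L]$ under $u\mapsto\gamma(e^u)$. It has compact support in $S$, and $\operatorname{Re}\widehat\mu\geq-C/L$. Let $A$ be an independent Borel set, of density $\delta$ in a ball $B$ of large radius $r$, and put $f=1_{A\cap B}-\delta1_B$. Plancherel's theorem and the independence of $A$ give
\[
-\frac CL|B|\leq\iint f(x)f(x+y)\,d\mu(y)\,dx=-\delta^2|B|+O_L(r^{n-1}).
\]
Letting $r\to\infty$ we get $\alpha(S)^2\leq C/L$. Since $L$ is arbitrary, (a) holds.
\end{proof}

\begin{remark}
Theorem \ref{thm:power} does not extend to this setting. The curve $S=\{(t,\log t)\mid t\geq e\}$ is definable in the real exponential field and satisfies (d). But coloring $(x_1,x_2)$ by $\lfloor x_2\rfloor$ modulo $\lceil\log R\rceil+2$ shows that $\chi(S_R)\ll\log R$.
\end{remark}

\end{document}
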